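\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\mathop{\overline{\rm lim}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{atheo}{Theorem}[section]
\newtheorem{alem}[atheo]{Lemma}
\newtheorem{apro}[atheo]{Proposition}
\newtheorem{acond}[atheo]{Hypothesis}

\begin{document}

\title[Multiplicative ergodicity: an elementary proof]{Multiplicative ergodicity of Laplace transforms for Markov chains: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herv\'e, Louhichi and P\`ene deduced the exponential growth of Markov-driven branching processes from two theorems on the dominant eigenvalue of a family of Laplace kernels. Their proof relies on the Keller--Liverani perturbation theorem and on Cauchy integrals of resolvents. We prove both theorems, under the original hypotheses, by estimating the powers of the kernels directly. The main tool is a telescoping sum, and no perturbation theorem is used.
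\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an age-dependent branching process, a cell lives for a random time and is then replaced by its children. The growth of such a population is classical when lifetimes and offspring numbers are independent \cite{H}. Louhichi and Ycart \cite{LY} allowed dependent lifetimes in binary division. Herv\'e, Louhichi and P\`ene \cite{HLP} allowed the offspring numbers to be dependent too (see also \cite{HP15,HLP19}). The Markovian form of their model is the following.
\begin{itemize}
\item Each finite word $v$ of positive integers carries a random parameter $x_v$ in a measurable space $\X$. Along each line of descent the parameters have the law of a Markov chain $(X_n)_{n\ge0}$. Different lines need not be independent.
\item Two measurable maps $\xi:\X\to[0,+\infty)$ and $\kappa:\X\to\{2,3,\dots\}$ are given. The empty word is a cell born at time $0$. A cell $v$ lives for a time $\xi(x_v)$ and then gives way to the cells $vk$, $1\le k\le\kappa(x_v)$.
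\end{itemize}
Let $N_t$ be the number of cells alive at time $t$. Put $S_n:=\sum_{k=0}^n\xi(X_k)$ and
$$g_n(\gamma):=\E\Big[\kappa(X_0)\cdots\kappa(X_{n-1})\,(\kappa(X_n)-1)\,e^{-\gamma S_n}\Big],\qquad G(\gamma):=\sum_{n\ge0}g_n(\gamma).$$
The growth of $\E[N_t]$ is described by
\begin{equation}\label{nu}
\nu:=\inf\{\gamma>0: G(\gamma)<\infty\},\qquad C_\nu:=\lim_{\gamma\downarrow0}\frac{\gamma}{\gamma+\nu}\,G(\nu+\gamma).
\end{equation}
The two main theorems of \cite{HLP}, numbered 2.8 and 2.9 there, study these quantities through a family of Laplace kernels $P_\gamma$. This family is only assumed to be continuous from a strong space to a weak one. The proof in \cite{HLP} takes uniform resolvent bounds from the Keller--Liverani theorem \cite{KL}, differentiates the resolvent as in \cite{HP10}, and recovers the spectral data by contour integration.

We dispense with these three steps. A Doeblin--Fortet inequality with rate $\delta_0$ gives at once, in the strong norm,
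\begin{equation}\label{idea}
\limsup_{t\to s}\|P_t^k(P_t-P_s)\|=O(\delta_0^k).
\end{equation}
After telescoping, any bound $\|P_s^nQ\|=O(\rho^n)$ with $\rho>\delta_0$ is inherited by $P_t^nQ$ as $t\to s$. We apply this with $Q=I$ and with $Q=I-\Pi_s$, where $\Pi_s$ is the dominant eigenprojector. This yields the continuity of the spectral radius and a uniform spectral gap. Differentiability then follows from two algebraic identities. We do not reprove the whole Keller--Liverani theorem, which also covers the other isolated eigenvalues and gives rates. The saving comes from using the simple dominant eigenvalue that \cite{HLP} assumes.

Several ingredients have a history. The mechanism behind \eqref{idea} is that of \cite{Ke,KL,GL}, where it serves to bound resolvents. Small products play a similar role in the $\nu$-convergence of \cite{ALL}. Telescoping of powers is used in \cite{CR,Ga} for operators that preserve mass, so that the dominant eigenvalue and the invariant hyperplane stay fixed; here both move. The closest resolvent-free treatment is that of Crimmins \cite{Cr}, who handles cocycles by cone fields and graph transforms on Grassmannians. We replace such constructions by a scalar recursion for almost idempotent operators, which are a familiar device in Banach algebras. The identities used for derivatives are classical (see \cite{Ka,KL09}), and the density argument in Lemma~\ref{chain} is of the same kind as in \cite[Appendix A]{BT}.

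Section~\ref{statements} gives the hypotheses and the two theorems. Section~\ref{tools} contains the perturbation argument, and Section~\ref{proofs} derives the theorems from it. We also settle two points that \cite{HLP} leaves incomplete: the smoothness of the prefactor $A$ below, and the comparison of the spectral radii on different spaces. Section~\ref{counter} shows that these radii need not coincide.

\section{Multiplicative ergodicity for Markov chains}\label{statements}

\subsection{Notations and hypotheses}
The chain has kernel $P$, invariant probability $\pi$ and initial law $\mu$. For $\gamma\in[0,+\infty]$, with the convention $e^{-\infty\cdot\xi}=\one_{\{\xi=0\}}$, set
$$P_\gamma f:=P(\kappa e^{-\gamma\xi}f),\qquad u_\gamma:=P\big((\kappa-1)e^{-\gamma\xi}\big),\qquad m_\gamma(f):=\mu(\kappa e^{-\gamma\xi}f).$$
By the Markov property,
\begin{equation}\label{gn}
g_n(\gamma)=m_\gamma(P_\gamma^{n-1}u_\gamma)\qquad(n\ge1).
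\end{equation}
The spaces $\cB,\cB_i$ are complex Banach spaces of functions on $\X$, or of classes modulo $\pi$. The sign $\hookrightarrow$ denotes a continuous inclusion, and $\cL(\cdot)$, $\cL(\cdot,\cdot)$ denote spaces of bounded operators. The spectral radius and essential spectral radius of $T$ are $r(T)$ and $r_{ess}(T)$.

The only spectral theory we need is the Riesz decomposition \cite[III.6, IV.5]{Ka}. If $T\in\cL(\cB)$ and $\rho>r_{ess}(T)$, then $\cB=F\oplus H$ with $F,H$ closed and invariant, $F$ finite-dimensional, all eigenvalues of $T_{|F}$ of modulus at least $\rho$, and $r(T_{|H})<\rho$.

\begin{acond}[for a set $J$ and a space $\cB$]\label{gap}
For each $\gamma\in J$, we have $P_\gamma\in\cL(\cB)$ and $r_{ess}(P_\gamma)<r(P_\gamma)$. The number $r(P_\gamma)$ is an algebraically simple eigenvalue, and no other eigenvalue has the same modulus.
\end{acond}

Say that an operator $T$ has a \emph{simple gap} if $r:=r(T)>0$ and there is a bounded rank-one projector $\Pi$ with
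$$T\Pi=\Pi T=r\Pi,\qquad \|T^n-r^n\Pi\|=O(\rho^n)\ \text{ for some }\rho<r.$$
By the Riesz decomposition, Hypothesis~\ref{gap} gives each $P_\gamma$ a simple gap, with no uniformity in $\gamma$. We write $\Pi_\gamma$ for its projector.

\begin{acond}[for an interval $J$ and a pair $\cB_0\hookrightarrow\cB_1$]\label{DF}
Each $P_\gamma$, $\gamma\in J$, belongs to $\cL(\cB_0)\cap\cL(\cB_1)$, and $\gamma\mapsto P_\gamma$ is continuous from $J$ to $\cL(\cB_0,\cB_1)$. There are $c_0,\delta_0,M>0$ such that, for all $\gamma\in J$, $n\ge1$ and $f\in\cB_0$,
$$r_{ess}(P_{\gamma|\cB_0})\le\delta_0,\qquad \|P_\gamma^nf\|_{\cB_0}\le c_0\big(\delta_0^n\|f\|_{\cB_0}+M^n\|f\|_{\cB_1}\big).$$
\end{acond}

\noindent{\bf Hypothesis \ref{DF}*.} {\it The same, with the last display replaced by the following one, for all $\psi\in\cB_1^*$:}
$$r_{ess}(P^*_{\gamma|\cB_1^*})\le\delta_0,\qquad \|(P_\gamma^*)^n\psi\|_{\cB_1^*}\le c_0\big(\delta_0^n\|\psi\|_{\cB_1^*}+M^n\|\psi\|_{\cB_0^*}\big).$$

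\subsection{The two theorems}
In both statements $J$ is a subinterval of $[0,+\infty]$. Once the reference space $\cB$ is specified, we put
$$r(\gamma):=r(P_{\gamma|\cB}),\qquad J_0:=\{\gamma\in J: r(\gamma)>\delta_0\}.$$

\begin{atheo}[{\cite[Theorem 2.8]{HLP}}]\label{th1}
Let $\one_\X\in\cB_0\hookrightarrow\cB_3\hookrightarrow\mathbb L^1(\pi)$. Suppose that $(J,\cB_0,\cB_3)$ satisfies either Hypothesis~\ref{DF}, in which case $\cB:=\cB_0$, or Hypothesis~\ref{DF}*, in which case $\cB:=\cB_3$. Suppose that $(J_0,\cB)$ satisfies Hypothesis~\ref{gap}. Then
$$\limsup_{\gamma\to\gamma_0}r(\gamma)\le\max(\delta_0,r(\gamma_0))\qquad(\gamma_0\in J),$$
$r$ is continuous at every point of $J_0$, and $\gamma\mapsto\Pi_\gamma$ is continuous from $J_0$ to $\cL(\cB_0,\cB_3)$. For each compact $K\subset J_0$ there are $M_K>0$ and $\theta_K\in(0,1)$ with
\begin{equation}\label{unif}
\|P_\gamma^n-r(\gamma)^n\Pi_\gamma\|_{\cL(\cB)}\le M_K\,(\theta_K\,r(\gamma))^n\qquad(\gamma\in K,\ n\ge0).
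\end{equation}
\begin{enumerate}[(i)]
\item Suppose that $\gamma\mapsto u_\gamma\in\cB_0$ and $\gamma\mapsto m_\gamma\in\cB_3^*$ are continuous on $J_0$, and that $B(\gamma):=m_\gamma(\Pi_\gamma u_\gamma)>0$ on $J_0$. Then $(S_n,\kappa(X_n))_n$ is \emph{multiplicatively ergodic} on $J_0$. That is, $A:=B/r$ is continuous and positive and, for each compact $K\subset J_0$, there is $M'_K$ with
\begin{equation}\label{me}
|g_n(\gamma)-A(\gamma)\,r(\gamma)^n|\le M'_K\,(\theta_K\,r(\gamma))^n\qquad(\gamma\in K,\ n\ge1).
\end{equation}
\item If in addition $\inf_{J_0}r<1<\sup_{J_0}r$, then $\nu=\inf\{\gamma\in J:\gamma>0,\ r(\gamma)<1\}$ and $\nu<\infty$.
\end{enumerate}
\end{atheo}

Derivatives are taken at finite parameters, and are one-sided at end points.

\begin{atheo}[{\cite[Theorem 2.9]{HLP}}]\label{th2}
Let $\one_\X\in\cB_0\hookrightarrow\cB_1\hookrightarrow\cB_2\hookrightarrow\cB_3\hookrightarrow\mathbb L^1(\pi)$. Suppose that one of the following holds for $i=0,1,2$, with a common $\delta_0$:
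\begin{enumerate}[(a)]
\item $(J,\cB_i,\cB_{i+1})$ satisfies Hypothesis~\ref{DF} and $(J_0,\cB_i)$ satisfies Hypothesis~\ref{gap}, where $\cB:=\cB_0$;
\item $(J,\cB_i,\cB_{i+1})$ satisfies Hypothesis~\ref{DF}* and $(J_0,\cB_{i+1})$ satisfies Hypothesis~\ref{gap}, where $\cB:=\cB_3$.
\end{enumerate}
Suppose that multiplication by $\xi$ belongs to $\cL(\cB_1,\cB_2)$, and that $\gamma\mapsto P_\gamma$ is $C^1$ from $J$ to $\cL(\cB_1,\cB_2)$ with $P'_\gamma f=-P_\gamma(\xi f)$. Then the conclusions of Theorem~\ref{th1} hold, and $r$ and $\gamma\mapsto\Pi_\gamma\in\cL(\cB_0,\cB_3)$ are $C^1$ on $J_0$.
\begin{enumerate}[(i')]
\item Under the assumptions of Theorem~\ref{th1}(i), $A$ is $C^1$ on $J_0$.
\item If in addition $\inf_{J_0}r<1<\sup_{J_0}r$, then $r'(\nu)<0$, the limit $C_\nu$ exists, and
\begin{equation}\label{mean}
\lim_{t\to\infty}\frac1t\int_0^te^{-\nu s}\,\E[N_s]\,ds=C_\nu=-\frac{A(\nu)}{\nu\,r'(\nu)}\in(0,+\infty).
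\end{equation}
\end{enumerate}
\end{atheo}

The further assumptions $\pi(\xi>0)>0$ and $r'(\nu)\ne0$ made in \cite{HLP} are not needed.

\section{Tools: powers of a weakly perturbed operator}\label{tools}

Let $(E,\|\cdot\|)$ be a Banach space with a seminorm $\|\cdot\|_w\le\|\cdot\|$, and put $\tn{Q}:=\sup_{\|f\|\le1}\|Qf\|_w$. Let $(T_t)_{t\in J}$ be a family in $\cL(E)$, where $J$ is now any subset of $[0,+\infty]$. Write $r(t):=r(T_t)$.

\begin{acond}\label{abs}
Each $T_t$ is bounded for $\|\cdot\|_w$, and $t\mapsto T_t$ is continuous for $\tn{\cdot}$. There are $c,\delta,M>0$ such that
\begin{equation}\label{df}
\|T_t^nf\|\le c\,(\delta^n\|f\|+M^n\|f\|_w)\qquad(t\in J,\ n\ge0,\ f\in E).
\end{equation}
\end{acond}

In particular $L:=\max(1,\sup_t\|T_t\|)$ is finite. When $T_t$ has a simple gap with projector $\Pi_t$, we set
\begin{equation}\label{Z}
Z_t:=\frac1{r(t)}\sum_{n\ge0}\big(r(t)^{-n}T_t^n-\Pi_t\big).
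\end{equation}
The series telescopes after multiplication by $r(t)-T_t$, so
\begin{equation}\label{Zinv}
Z_t\,(r(t)-T_t)=(r(t)-T_t)\,Z_t=I-\Pi_t.
\end{equation}

\begin{apro}\label{main}
Assume Hypothesis~\ref{abs}, and that $T_t$ has a simple gap for each $t\in J_0:=\{t\in J:r(t)>\delta\}$. Then:
\begin{enumerate}[(a)]
\item $\limsup_{t\to s}r(t)\le\max(\delta,r(s))$ for each $s\in J$;
\item $r$ is continuous at each point of $J_0$, so that $J_0$ is open in $J$;
\item for each $s\in J_0$ there are $C>0$ and $\theta\in(0,1)$ such that $\|r(t)^{-n}T_t^n-\Pi_t\|\le C\theta^n$ for all $n\ge0$ and all $t$ in a neighbourhood of $s$;
\item $t\mapsto\Pi_t$ and $t\mapsto Z_t$ are continuous on $J_0$ for $\tn{\cdot}$.
\end{enumerate}
\end{apro}

Fix $s\in J$ and write $T:=T_s$ and $D_t:=T_t-T$. The symbol $\ls$ means $\limsup_{t\to s}$, all exponents being held fixed. Applying \eqref{df} to $D_tf$ gives $\|T_t^kD_t\|\le c\,(2L\delta^k+M^k\tn{D_t})$. Hence
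\begin{equation}\label{key}
\ls\|T_t^kD_t\|\le2cL\,\delta^k\qquad(k\ge0).
\end{equation}

\begin{alem}\label{tel}
For each $n$, $\tn{T_t^n-T^n}\to0$ as $t\to s$. If $Q\in\cL(E)$, $\rho>\delta$ and $\|T^nQ\|=O(\rho^n)$, then $\ls\|T_t^nQ\|=O(\rho^n)$.
\end{alem}

\begin{proof}
We have
$$T_t^n-T^n=\sum_{k=0}^{n-1}T^kD_tT_t^{n-1-k}=\sum_{k=0}^{n-1}T_t^kD_tT^{n-1-k}.$$
The first sum gives the first claim, because $T$ is bounded for $\|\cdot\|_w$ and $\|T_t\|\le L$. If $\|T^nQ\|\le a\rho^n$ for all $n\ge0$, the second sum and \eqref{key} give
$$\ls\|T_t^nQ\|\le a\rho^n+2cLa\sum_{k=0}^{n-1}\delta^k\rho^{n-1-k}\le a\Big(1+\frac{2cL}{\rho-\delta}\Big)\rho^n.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{main}]
(a) Apply Lemma~\ref{tel} with $Q=I$ and any $\rho>\max(\delta,r(s))$. Since $r(t)\le\|T_t^n\|^{1/n}$ for all $n$, we get $\ls r(t)\le\rho$.

\smallskip
(b) Let $s\in J_0$. After dividing all the operators by $r(s)$, we may assume $r(s)=1>\delta$. Write $\Pi:=\Pi_s=\psi(\cdot)\,\phi$ with $\|\phi\|=1$. Choose $\rho\in(\delta,1)$ with $\|T^n(I-\Pi)\|=O(\rho^n)$. Lemma~\ref{tel} gives
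\begin{equation}\label{off}
\ls\|T_t^n(I-\Pi)\|=O(\rho^n).
\end{equation}
As $T_t-I=D_t+(I-\Pi)(T-I)$, the bounds \eqref{key} and \eqref{off} imply $\ls\|T_t^{n+1}-T_t^n\|=O(\rho^n)$. Summing, we obtain $\ls\|T_t^{2n}-T_t^n\|=O(\rho^n)$.

Put $\varepsilon:=\|\phi\|_w/4\le1/4$. We have $\varepsilon>0$, since otherwise \eqref{df} would give $1=\|T^n\phi\|\le c\delta^n$ for all $n$. Also $\|T_t^n\|\ge\|T_t^n\phi\|_w$, and the latter tends to $4\varepsilon$ as $t\to s$. So for each large $n$, and $t$ close enough to $s$, the operator $U:=T_t^n$ satisfies
$$\|U\|\ge2\varepsilon,\qquad\|U^2-U\|\le\varepsilon.$$
Thus $\|U^{k+1}\|\ge\|U^k\|-\varepsilon\|U^{k-1}\|$ for $k\ge1$. Starting from $k=1$, induction shows that $\varepsilon\|U^{k-1}\|\le\frac12\|U^k\|$, and hence $\|U^{k+1}\|\ge\frac12\|U^k\|$. Therefore $r(U)\ge\frac12$, that is, $r(t)\ge2^{-1/n}$. Since $n$ is arbitrarily large, this and (a) give $r(t)\to1$.

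\smallskip
(c) We keep the notation of (b). For $t$ near $s$, the hyperplane $H_t:=\Ker\Pi_t$ is now defined. It is the kernel of a functional $\psi_t$ with $\|\psi_t\|=1$ and $\psi_tT_t=r(t)\psi_t$. By \eqref{off},
$$\eta_t:=\|\psi_t(I-\Pi)\|\le r(t)^{-n}\|T_t^n(I-\Pi)\|$$
satisfies $\ls\eta_t=O(\rho^n)$. So $\eta_t\to0$. The decomposition $\psi_t=\psi_t(\phi)\psi+\psi_t(I-\Pi)$ shows that $|\psi_t(\phi)|\,\|\psi\|\ge1-\eta_t$, and that $|\psi_t(\phi)\psi(f)|\le\eta_t\|f\|$ for $f\in H_t$. Consequently $\|\Pi_{|H_t}\|\to0$, and \eqref{off} becomes
$$\ls\|(T_t^n)_{|H_t}\|=O(\rho^n).$$
Fix $\theta\in(\sqrt\rho,1)$. There are an integer $m\ge1$ and a neighbourhood of $s$ on which $\|(T_t^m)_{|H_t}\|\le\theta^{2m}$ and $r(t)\ge\theta$. Since $H_t$ is invariant, on this neighbourhood we have $\|(T_t^n)_{|H_t}\|\le(L/\theta^2)^m\theta^{2n}$ for all $n$. Now $T_t-r(t)$ maps $E$ into $H_t$ and has norm at most $2L$. So
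$$\|r(t)^{-n-1}T_t^{n+1}-r(t)^{-n}T_t^n\|\le2L\theta^{-1}(L/\theta^2)^m\,\theta^n.$$
Summing from $n$ to infinity gives (c), because $r(t)^{-n}T_t^n\to\Pi_t$.

\smallskip
(d) By (b) and Lemma~\ref{tel}, each map $t\mapsto r(t)^{-n}T_t^n$ is continuous for $\tn{\cdot}$. By (c), these maps converge locally uniformly to $t\mapsto\Pi_t$, and the series \eqref{Z} converges locally uniformly too.
\end{proof}

\section{Proof of Theorems~\ref{th1} and \ref{th2}}\label{proofs}

\subsection{Proof of Theorem~\ref{th1}}\label{pf1}
Under Hypothesis~\ref{DF}, take $E=\cB_0$, $T_\gamma=P_\gamma$, and for $\|\cdot\|_w$ a small multiple of the norm of $\cB_3$. Under Hypothesis~\ref{DF}*, take $E=\cB_3^*$, $T_\gamma=P_\gamma^*$, and for $\|\psi\|_w$ a small multiple of the norm of $\psi_{|\cB_0}$. In the second case $\tn{Q^*}$ is a fixed multiple of $\|Q\|_{\cL(\cB_0,\cB_3)}$, and passing to adjoints preserves norms, spectral radii and simple gaps. In both cases Proposition~\ref{main} applies with $\delta=\delta_0$. It gives all the assertions preceding (i), with \eqref{unif} obtained from a finite covering of $K$.

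Assertion (i) follows by inserting \eqref{unif} in \eqref{gn}. The function $B$ is continuous because its three factors are.

For (ii), note that $G$ is non-increasing, and that $g_0(\gamma)\le m_\gamma(\one_\X)<\infty$ on $J_0$. By \eqref{me}, for $\gamma\in J_0$,
\begin{equation}\label{equiv}
G(\gamma)<\infty\iff r(\gamma)<1.
\end{equation}
Choose $\gamma_1\in J_0$ with $r(\gamma_1)>1$. We have $\delta_0<1$, and $\max(r,\delta_0)$ is continuous on $J$. If $\gamma\in J\setminus J_0$, there is thus a point $\gamma'$ between $\gamma$ and $\gamma_1$ with $\delta_0<r(\gamma')<1$. From $G(\gamma')<\infty=G(\gamma_1)$ we get $\gamma_1<\gamma'<\gamma$, and so $G(\gamma)<\infty$. Hence \eqref{equiv} holds on all of $J$. The set $\{r<1\}$ is non-empty and open in $J$, and $G=\infty$ on $[0,\gamma_1]$. This proves (ii). By continuity we also get $r(\nu)=1$ and $\gamma_1<\nu<\sup J$. \qed

\subsection{Proof of Theorem~\ref{th2}: the eigenvalue and the projector}
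The conclusions of Theorem~\ref{th1} follow from that theorem, applied to the pair $(\cB_0,\cB_1)$ in case (a) and to the pair $(\cB_2,\cB_3)$ in case (b).

In case (a), we replace $\cB_1$ and $\cB_2$ from now on by the closures of $\cB_0$ in these spaces. The closures are invariant under $P_\gamma$, so the Doeblin--Fortet inequalities persist. The map $\gamma\mapsto P_\gamma$ is still $C^1$ into $\cL(\cB_1,\cB_2)$, since its difference quotients lie in this closed subspace. Multiplication by $\xi$ is still bounded from $\cB_1$ to $\cB_3$, which is all we shall use. Put $\cB^+:=\cB_2$ in case (a) and $\cB^+:=\cB_3$ in case (b).

\begin{alem}\label{chain}
For $\gamma\in J_0$, the operator $P_\gamma$ has a simple gap on $\cB^+$ with spectral radius $r(\gamma)$, and $\Pi_\gamma$ does not vanish on $\cB_0$. By restriction, $\Pi_\gamma$ and $Z_\gamma$ define continuous maps from $J_0$ to $\cL(\cB_0,\cB_1)$ and to $\cL(\cB_2,\cB_3)$.
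\end{alem}

\begin{proof}
\emph{Case (a).} Let $\phi\in\cB_0$ span the range of $\Pi_\gamma$. Choose $\delta_0<\rho'<\rho<r(\gamma)$ such that $\|P_\gamma^nf\|_{\cB_0}=O(\rho'^{\,n})$ for $f\in\cB_0\cap\Ker\Pi_\gamma$. Let $F\oplus H$ be the Riesz decomposition at radius $\rho$ of the original space $\cB_2$. The $F$-component of such an $f$ is zero, because $(P_{\gamma|F})^{-1}$ has spectral radius less than $1/\rho'$. Thus $\cB_0$ lies in the closed space $\C\phi\oplus H$, and so does its closure $\cB^+$. Therefore $\cB^+=\C\phi\oplus(H\cap\cB^+)$, which gives the simple gap.

\emph{Case (b).} Let $\psi\in\cB_3^*$ be non-zero with $\psi P_\gamma=r(\gamma)\psi$. For $i=0,1,2$ and all $n\ge1$,
$$r(\gamma)^n\|\psi\|_{\cB_{i+1}^*}\le c_0\big(\delta_0^n\|\psi\|_{\cB_{i+1}^*}+M^n\|\psi\|_{\cB_i^*}\big).$$
Since $r(\gamma)>\delta_0$, the restrictions of $\psi$ to $\cB_2$, $\cB_1$ and $\cB_0$ are successively seen to be non-zero. So $\Pi_\gamma$ does not vanish on $\cB_0$, and $r(P_{\gamma|\cB_1})\ge r(\gamma)$. Equality holds, because $r(P_{\gamma|\cB_1})$ is an eigenvalue on $\cB_1$, hence on $\cB_3$.

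In both cases, Proposition~\ref{main}(d) now applies as in Subsection~\ref{pf1} to the pairs $(\cB_0,\cB_1)$ and $(\cB_2,\cB_3)$, with parameter set $J_0$ and the same function $r$. The operators obtained from the two pairs agree where both are defined, since they are given by the same limit $\lim_nr(\gamma)^{-n}P_\gamma^n$ and the same series \eqref{Z}.
\end{proof}

For finite $s,t\in J_0$, put $\Delta:=(P_t-r(t))-(P_s-r(s))$. On $\cB^+$ we have $\Delta\Pi_t=(r(s)-P_s)\Pi_t$ and $\Pi_s\Delta=\Pi_s(P_t-r(t))$. By \eqref{Zinv}, it follows that $Z_s\Delta\Pi_t=(I-\Pi_s)\Pi_t$ and $\Pi_s\Delta Z_t=-\Pi_s(I-\Pi_t)$. Hence
\begin{equation}\label{ident}
\Pi_s\Delta\Pi_t=0,\qquad \Pi_t-\Pi_s=Z_s\Delta\Pi_t+\Pi_s\Delta Z_t.
\end{equation}
We read each triple product as a composition $\cB_0\to\cB_1\to\cB_2\to\cB_3$. Its outer factors are then continuous, by Lemma~\ref{chain}.

Choose $f\in\cB_0$ and $\ell\in\cB_3^*$ with $\ell(\Pi_sf)\ne0$. The first identity in \eqref{ident} gives
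$$(r(t)-r(s))\,\ell(\Pi_s\Pi_tf)=\ell\big(\Pi_s(P_t-P_s)\Pi_tf\big).$$
Dividing by $t-s$ and letting $t\to s$, we find $r'(s)=\ell(\Pi_sP'_s\Pi_sf)/\ell(\Pi_sf)$. The same $f$ and $\ell$ serve for all nearby $s$, so $r$ is $C^1$. The second identity then shows that $\Pi$ is differentiable in $\cL(\cB_0,\cB_3)$, with the continuous derivative
$$\Pi'_s=Z_s\,(P'_s-r'(s))\,\Pi_s+\Pi_s\,(P'_s-r'(s))\,Z_s.$$

\subsection{Proof of Assertion (i')}
It suffices to show that $B$ is $C^1$ on each compact interval $K\subset J_0\cap[0,+\infty)$. Put $F_s(t):=m_s(\Pi_su_t)$. Then
$$B(t)-B(s)=(m_t-m_s)(\Pi_tu_t)+m_s\big((\Pi_t-\Pi_s)u_t\big)+F_s(t)-F_s(s).$$
By Fubini's theorem, $(m_t-m_s)(f)=-\int_s^tm_\gamma(\xi f)\,d\gamma$ for $f\in\cB_1$. Also $t\mapsto\Pi_tu_t$ is continuous in $\cB_1$. After division by $t-s$, the first two terms therefore tend to $-m_s(\xi\,\Pi_su_s)$ and $m_s(\Pi'_su_s)$. Both limits are continuous in $s$.

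For the last term we use convexity, since $u_t$ is only assumed continuous. Put $V_s(t):=m_s(\Pi_sP_t\one_\X)$. Its derivative $V'_s(t)=m_s(\Pi_sP'_t\one_\X)$ is continuous on $K^2$, so the functions $V'_s$ have a common modulus of continuity $\omega$. The functional $m_s\Pi_s=\lim_nr(s)^{-n}m_sP_s^n$ is non-negative on $\cB_0$. The functions $u_t$ and $P_t\one_\X-u_t=P(e^{-t\xi})$ are pointwise convex in $t$. Hence both $F_s$ and $V_s-F_s$ are convex, and the right derivative of $F_s$ satisfies
$$0\le F'_s(y+)-F'_s(x+)\le V'_s(y)-V'_s(x)\le\omega(y-x)$$
at interior points $x<y$ of $K$. As $F_s$ is continuous, it is thus $C^1$ on $K$, and
$$\Big|F'_s(x)-\frac{F_s(b)-F_s(a)}{b-a}\Big|\le\omega(b-a)\qquad(x\in[a,b]\subset K).$$
The quotient is continuous in $s$. Taking for $[a,b]$ arbitrarily small neighbourhoods in $K$ of a given point, we see that $s\mapsto F'_s(s)$ is continuous. So $B$ and $A=B/r$ are $C^1$.

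\subsection{Proof of Assertion (ii')}
Recall that $r(\nu)=1$ and that $\nu$ is interior to $J_0$. Choose a finite $\gamma_2\in J_0$ with $r(\gamma_2)<1$; then $\gamma_2>\nu$. Each $g_n$ is log-convex by H\"older's inequality, and $r=\lim_ng_n^{1/n}$ on $J_0$ by \eqref{me}. So $r(\nu+\lambda(\gamma_2-\nu))\le r(\gamma_2)^\lambda$ for small $\lambda>0$, which gives $r'(\nu)<0$. Summing \eqref{me} over $n$, we obtain
$$G(\gamma)=\frac{A(\gamma)}{1-r(\gamma)}+O(1)\qquad(\gamma\downarrow\nu).$$
Hence the limit in \eqref{nu} exists and equals $-A(\nu)/(\nu r'(\nu))$.

It remains to consider $N_t$. Let $d_v$ be the death time of the cell $v$. A word $k_1\cdots k_n$ is a cell exactly when each $k_j$ is at most the value of $\kappa$ at its ancestor of generation $j-1$. Summing over all words gives
$$\E\sum_{v\text{ cell}}(\kappa(x_v)-1)\,e^{-\gamma d_v}=G(\gamma).$$
This is finite for $\gamma>\nu$, and $\kappa\ge2$. So almost surely only finitely many cells die in any bounded time interval, and $N_t=1+\sum_{v}(\kappa(x_v)-1)\one_{\{d_v\le t\}}$. Therefore, as $\gamma\downarrow0$,
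$$\gamma\int_0^\infty e^{-\gamma s}e^{-\nu s}\,\E[N_s]\,ds=\frac{\gamma}{\gamma+\nu}\,\big(1+G(\nu+\gamma)\big)\longrightarrow C_\nu.$$
Karamata's Tauberian theorem \cite[XIII.5]{F} states that, if $h\ge0$ and $\gamma\int_0^\infty e^{-\gamma s}h(s)\,ds\to C\in(0,+\infty)$ as $\gamma\downarrow0$, then $t^{-1}\int_0^th\to C$ as $t\to\infty$. This gives \eqref{mean} and completes the proof of Theorem~\ref{th2}. \qed

\section{A counter-example}\label{counter}

Lemma 7.2 of \cite{HLP} asserts that, in case (a) of Theorem~\ref{th2}, the spectral radius is the same on $\cB_0$, $\cB_1$ and $\cB_2$. This can fail without a positivity or density assumption, which is why we passed to closures before Lemma~\ref{chain}.

Take $\X=\{0,1,2,\dots\}$ and $P(k,k+1)=P(k,0)=\frac12$, so that $\pi(k)=2^{-k-1}$. Let $\kappa\equiv2$, $\xi=\one_{\{0\}}$ and $J=[1,2]$. The function $w(k):=(3/2)^k$ is $\pi$-integrable. Since $P_\gamma f(k)=f(k+1)+e^{-\gamma}f(0)$, we have
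$$P_\gamma\one_\X=(1+e^{-\gamma})\one_\X,\qquad P_\gamma w=\tfrac32w+e^{-\gamma}\one_\X,\qquad P_\gamma\xi=e^{-\gamma}\one_\X.$$
Let $\cB_0=\C\one_\X$, and let $\cB_1=\cB_2=\cB_3$ be the span of $\one_\X$, $w$ and $\xi$. These spaces are finite-dimensional, and all the assumptions of case (a) hold with $\delta_0=\frac12$ and $J_0=J$. Yet the spectral radius is $1+e^{-\gamma}<\frac32$ on $\cB_0$, and $\frac32$ on $\cB_1$. As Section~\ref{proofs} shows, the theorem itself is unaffected.

\end{document}
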